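\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\fg}{\mathfrak g}\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}\newcommand{\fq}{\mathfrak q}
\newcommand{\fm}{\mathfrak m}\newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v}\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}\newcommand{\fc}{\mathfrak c}
\newcommand{\cU}{\mathcal U}\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}\newcommand{\cY}{\mathcal Y}
\newcommand{\cE}{\mathcal E}\newcommand{\cG}{\mathcal G}
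\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A canonical duality]{A canonical duality for the branching of Discrete Series and Zuckerman modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a Discrete Series with admissible restriction to a symmetric subgroup, {\O}rsted and Vargas identified the intertwining operators with maps into a module for the associated subgroup. Their isomorphism depends on an auxiliary choice, and they suggested an extension to Zuckerman modules. We show that orthogonal projection gives the isomorphism, and that it does so for every discretely decomposable restriction of a Discrete Series to any reductive subgroup. We then determine exactly when this duality holds for a unitary representation with the infinitesimal character of a finite dimensional one. The suggested multiplicity formula fails for a Zuckerman module of $SU(1,3)$. The proofs use no classification.
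\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a linear connected semisimple Lie group with maximal compact subgroup $K$, and let $H$ be a reductive subgroup with maximal compact subgroup $L=H\cap K$. When an irreducible unitary representation $V$ of $G$ breaks up discretely under $H$, one wants to know the multiplicities and also the intertwining operators. A symmetric subgroup $H$ has a partner, the associated subgroup $H_0$, with the same maximal compact subgroup. {\O}rsted and Speh \cite{OS} found examples in which the branching to $H$ is encoded in the $L$-types of a representation of $H_0$. {\O}rsted and Vargas \cite[Theorem 3.1]{OV1} established this for every $H$-admissible Discrete Series:
\begin{equation*}
\Hom_H(V',V)\cong \Hom_L(Z,\cU(\fh_0)W).\tag{$\ddag$}
\end{equation*}
Here $W$ is the lowest $K$-type of $V$, and $V'$ is an irreducible $H$-factor with lowest $L$-type $Z$. Let $\cL\subset V$ be the span of the lowest $L$-types of all the $H$-factors. The isomorphism of \cite{OV1} requires a choice of $L$-equivalence $D$ from $\cL$ to $\cU(\fh_0)W$. The existence of $D$ is deduced there from a comparison of multiplicities, carried out partly case by case. The introduction of \cite{OV1} also suggests that $(\ddag)$ may persist for unitarizable Zuckerman modules.

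Our main result, Theorem~\ref{thm:main}, improves on this in three ways.

First, no choice is needed: the orthogonal projection from $\cL$ to $\cU(\fh_0)W$ is bijective. In the function model of \cite{OV1}, the duality is therefore plain restriction of kernels to $H_0$, and a symmetry breaking operator is determined by its normal part (Corollary~\ref{cor:sbo}).

Second, $H$ need not be symmetric. We replace $\cU(\fh_0)W$ by the space $\cN$ of leading terms of the derivatives of $W$ normal to $H/L$. The duality then holds for every discretely decomposable restriction of a Discrete Series to a reductive subgroup. Finite multiplicities are not assumed.

Third, we treat all Zuckerman modules with the infinitesimal character of a finite dimensional representation, and give a necessary and sufficient condition for the duality. For a symmetric pair the condition is that $\fh$ contain the ideal of $\fk$ generated by $\rho(\fu\cap\fp)$. It is not automatic for admissible restrictions: in \ref{sub:counter} the two sides of $(\ddag)$ have dimensions one and two. So the suggested extension is false in general, and Theorem~\ref{thm:main} gives its exact range as a statement about the canonical map.

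Section 2 fixes notation and recalls the facts we use. Section 3 states the theorem, compares it with earlier work, and analyzes the condition. Section 4 proves that the condition is sufficient, and Section 5 that it is necessary. Section 6 contains examples, and Section 7 the application to symmetry breaking operators.

\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Groups}
The group $G$ is connected, semisimple, and contained in a connected complexification $G_\C$. Let $\theta$ be the Cartan involution fixing $K$. German letters denote complexified Lie algebras, $\fg=\fk+\fp$, and $X\mapsto\bar X$ is the conjugation defined by $G$. We write $kX$ for $\mathrm{Ad}(k)X$. For subspaces of $\fg$, the sign $\perp$ refers to the Killing form $B$. Orthonormal bases and orthogonal projections refer to the inner product $-B(X,\theta\bar Y)$.

A \emph{reductive subgroup} $H$ is the identity component of a $\theta$-stable real algebraic subgroup of $G$. We put $L=H\cap K$ and $\fp_H=\fp\cap\fh$. Let $\fs$ be the orthogonal complement of $\fp_H$ in $\fp$, and let
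\[
P:\fp=\fp_H\oplus\fs\longrightarrow\fp_H
\]
be the projection. It is self-adjoint and commutes with conjugation. If $H=(G^\sigma)_0$ for an involution $\sigma$ commuting with $\theta$, then $H_0=(G^{\sigma\theta})_0$ and $\fh_0=\fl+\fs$.

We work with Harish-Chandra modules, and $\Hom_H$ means $\Hom_{\fh,L}$. A unitarizable $(\fg,K)$-module is \emph{discretely decomposable} if it is a direct sum of irreducible $(\fh,L)$-modules, its \emph{factors}. An $H$-admissible Discrete Series is $L$-admissible \cite{DGV}. Hence it is discretely decomposable, and its algebraic and Hilbert space intertwining operators agree \cite[Proposition 1.6]{Ko}.

\subsection{Zuckerman modules}
Let $a\in\fk$ with $\bar a=-a$. Let $\fq=\fm+\fu$, where $\fm$ is the kernel of $\ad a$ and $\fu$ is the sum of its positive eigenspaces. We set
\[
\fn=\fu\cap\fp,\qquad \fv=\fu\cap\fk,\qquad R=\dim\fn,
\]
and write $\Pi:\fp\to\fn$ for the orthogonal projection. Let $F$ be an irreducible finite dimensional representation of $G_\C$ such that $\fm\cap\fp$ annihilates $E=F^{\fu}$. By a \emph{Zuckerman module} we mean the module $V=A_\fq(E)$ cohomologically induced from these data, with the infinitesimal character of $F$. For $E=\C_\lambda$ it is $A_\fq(\lambda)$. We use the same notation for reductive subgroups.

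The following facts are in \cite{VZ}, \cite{Vo}, \cite{KV}. The module $V$ is irreducible and unitarizable. By induction in stages it depends only on $\fn$ and $F$. It has a unique lowest $K$-type $W$, of multiplicity one, and
\begin{equation}\label{eq:W0}
W_0:=W^{\fv}\cong E\otimes\Lambda^R\fn .
\end{equation}
Thus $W$ is isomorphic to the $K$-span of $E\otimes\Lambda^R\fn$ in $F\otimes\Lambda^R\fp$. The Discrete Series are the modules with $\fm\cap\fp=0$. By \cite{SR}, every irreducible unitary representation with the infinitesimal character of a finite dimensional representation of $G$ is a Zuckerman module.

Inside $\fp$ we have $\fn^\perp=\fq\cap\fp$. Hence $N_\fk(\fn)+\fq\cap\fp$ is a $\theta$-stable parabolic subalgebra that contains $\fq$ and has the same $\fn$. For the group $G$ we may, and always do, assume $\fq\cap\fk=N_\fk(\fn)$. An element of $\fk$ normalizes $\fn$ exactly when it is orthogonal to $[\fn,\fq\cap\fp]$, so
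\begin{equation}\label{eq:v}
\fv=[\fn,\fq\cap\fp].
\end{equation}

The associated variety of $V$ is $K_\C\bar\fn$. Kobayashi's theorem \cite[Corollary 3.4]{Ko} therefore gives:
\begin{equation}\label{eq:kob}
\begin{gathered}
\text{if $V$ is discretely decomposable, then for all $k\in K$}\\
\text{the spaces $P(k\fn)$ and $P(k\bar\fn)$ consist of nilpotent elements.}
\end{gathered}
\end{equation}
A linear space of nilpotent elements is isotropic for $B$.

\subsection{The geometric model}\label{sub:model}
Let $\cX$ be the variety of conjugates of $\bar\fq$, with base point $o$. Let $\cE$ be the homogeneous bundle on $\cX$ with fibre $E=F/\bar\fu F$. The orbit $\cY=K\cdot o$ is a closed subvariety of codimension $R$. Its normal bundle $N$ has fibre $\fp/(\bar\fq\cap\fp)\cong\fn$. By the duality theorem of \cite{HMSW} (for partial flag varieties see \cite{Os1}),
\[
V=\Gamma(\cX,\cV),\qquad \cV=\mathcal H^R_{\cY}(\cE).
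\]
In local coordinates $(y,t)$ with $\cY=\{t=0\}$, a section of $\cV$ is a finite sum $\sum f_\alpha(y)\,\partial_t^\alpha\delta(t)$ with $E$-valued coefficients.

Let $\cV^{(n)}$ be the subsheaf where $|\alpha|\le n$, and let $V^{(n)}$ be its space of global sections. Then
\[
\cV^{(n)}/\cV^{(n-1)}=S^nN\otimes\cE|_\cY\otimes\det N,\qquad V^{(0)}=W .
\]
Evaluation at $o$ defines the \emph{symbol} $s_n:V^{(n)}\to S^n(\fn)\otimes W_0$. The map $s_0$ is the orthogonal projection of $W$ onto $W_0$. With the appropriate signs,
\begin{equation}\label{eq:symbol}
s_{n+1}(Xv)=\Pi(X)\,s_n(v)\qquad(X\in\fp,\ v\in V^{(n)}).
\end{equation}
A vector $v\in V^{(n)}$ lies in $V^{(n-1)}$ if and only if $s_n(kv)=0$ for all $k\in K$.

\section{Duality Theorem, canonical isomorphism}

\subsection{Statement of the result}
Let $V=A_\fq(E)$, and let $H$ be a reductive subgroup. Let $V_n$ be the orthogonal complement of $\cU_{n-1}(\fg)W$ in $\cU_n(\fg)W$, so that $V=\bigoplus_nV_n$. Let $\cN_n$ be the orthogonal projection to $V_n$ of
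\[
\fs^nW=\mathrm{span}\{Y_1\cdots Y_nw: Y_i\in\fs,\ w\in W\}.
\]
We put $\cN=\bigoplus_n\cN_n$, and denote by $Q:V\to\cN$ the orthogonal projection. It commutes with $L$. When $V$ is discretely decomposable, $\cL$ denotes the span of the lowest $L$-types of its irreducible $(\fh,L)$-submodules.

We say that $H$ is \emph{aligned} with $\fq$ if
\[
P(k\fn)\subset k\fn\qquad\text{for every }k\in K.
\]
Let $x\in\fk$ be defined by $B(C,x)=\tr(\ad C\circ\Pi)$ for $C\in\fk$. Thus $x$ corresponds to $2\rho(\fu\cap\fp)$. Let $\fk_1$ be the linear span of $Kx$, which is an ideal of $\fk$, and let $\fk_2$ be its orthogonal complement in $\fk$.

\begin{thm}\label{thm:main}
For a Zuckerman module $V=A_\fq(E)$ and a reductive subgroup $H$, the following conditions are equivalent.
\begin{enumerate}
\item[a)] $H$ is aligned with $\fq$.
\item[b)] $V$ is discretely decomposable, each factor has a unique lowest $L$-type, of multiplicity one, and $Q:\cL\to\cN$ is bijective.
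\item[c)] $V$ is discretely decomposable, and one can select an irreducible $L$-subspace $Z_{V'}\subset V'$ for each equivalence class $V'$ of factors so that no nonzero vector of $W+\fs W$ is orthogonal to all the spaces $T(Z_{V'})$, $T\in\Hom_H(V',V)$.
\end{enumerate}
If $V$ is a Discrete Series, these conditions hold if and only if $V$ is discretely decomposable. If $(G,H)$ is symmetric, they hold if and only if $\fk_1\subset\fh$. When they hold, we have:
\begin{enumerate}
\item[i)] The factors are Zuckerman modules attached to $\fn\cap\fp_H$. Moreover $\cL=\bigoplus_n\cL\cap V_n$.
\item[ii)] For each factor $V'$, with lowest $L$-type $Z$, the map
\[
\Hom_H(V',V)\longrightarrow\Hom_L(Z,\cN),\qquad T\longmapsto Q\circ T|_Z,
\]
is an isomorphism. Every $L$-type of $\cN$ is the lowest $L$-type of exactly one class of factors.
\item[iii)] If $(G,H)$ is symmetric, then $\cN=\cU(\fh_0)W$. This is a direct sum of Zuckerman modules for $H_0$, whose lowest $L$-types are the irreducible summands of $W|_L$, counted with multiplicity.
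\end{enumerate}
\end{thm}

\begin{rmk}
Condition c) mentions neither $\cN$ nor lowest $L$-types. So if $V$ is discretely decomposable and $H$ is not aligned, the duality cannot be rescued by using $\cU(\fh_0)W$ in place of $\cN$, or by choosing other $L$-types in the factors. The projection is never onto. We do not know whether it is always injective on $\cL$ in that case. Nor do we classify the non-aligned cases in which the two sides of $(\ddag)$ happen to have equal dimension for every factor.
\end{rmk}

\begin{rmk}
For a Discrete Series and a symmetric pair, discrete decomposability is needed even to form the right side of $(\ddag)$ from irreducible modules. Indeed, if $\cU(\fh_0)W$ contains an irreducible submodule, then $V$ is discretely decomposable under $H_0$ by \cite[Lemma 1.5]{Ko}. Then $H_0$ is aligned, and so is $H$, because the two projections are $1-P$ and $P$.
\end{rmk}

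\subsection{Earlier work on the duality and on the branching law}
For admissible Discrete Series and symmetric pairs, the equality of dimensions in $(\ddag)$ is due to Vargas \cite{Va}. It builds on the multiplicity formulas of Gross--Wallach \cite{GW} and Duflo--Vargas \cite{DV}. For holomorphic Discrete Series and holomorphic embeddings, $\cL$ is the space of vectors killed by half of $\fp_H$, and explicit isomorphisms are known \cite{KP}, \cite{OV2}, \cite{OV3}. We claim no novelty in that case.

The ideal $\fk_1$ is a variant of the algebra $\fk_1(\Psi)$ of \cite{DV}. For Discrete Series and symmetric pairs, the criterion in the theorem is essentially that of \cite{DV}. Kobayashi--Oshima \cite{KO} classified the discretely decomposable $A_\fq(\lambda)$ for symmetric pairs, and Oshima \cite{Os2} computed their branching laws. Kitagawa \cite{Ki2} gives a criterion for discrete decomposability under any reductive subgroup, and also uses the enlargement of the compact factor of $H$ that appears in \ref{sub:general}.

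When $L$ is transitive on $\cY$ and $\fq$ is suitably compatible with $\fh$, the decomposition in Proposition~\ref{prop:dec} is known; see \cite{GW}, \cite{Os2} and \cite{Ki1}. We include its short proof. Lemma~\ref{lem:free} is a form of the $K$-type description in \cite{OW}. The parabolic subalgebra in the proof of Lemma~\ref{lem:pbw} was introduced, for symmetric pairs, by Oshima \cite{Os1}. The new points are the bijectivity of $Q$, its validity for all reductive subgroups, and the converse.

\subsection{Aligned subgroups}

\begin{lem}\label{lem:aligned}\leavevmode
\begin{enumerate}
\item[1)] We have $\fk_2\subset\fm$ and $\fv\subset\fk_1$.
\item[2)] If $H$ is aligned, then $[\fk_1,\fp_H]\subset\fp_H$.
\item[3)] A symmetric subgroup $H$ is aligned if and only if $\fk_1\subset\fh$.
\item[4)] If $V$ is a discretely decomposable Discrete Series, then $H$ is aligned.
\end{enumerate}
\end{lem}

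\begin{proof}
For a subspace $\fn'\subset\fp$ with orthonormal basis $X_i$ and orthogonal projection $\Pi'$, put $x(\fn')=\sum_i[X_i,\bar X_i]$. Then $B(C,x(\fn'))=\tr(\ad C\circ\Pi')$ for $C\in\fk$, so $x(\fn)=x$. The operator $\ad a$ is self-adjoint on $\fp$, and $\fn$ is the sum of its positive eigenspaces. Hence, among projections of rank $R$, the number $\tr(\ad a\circ\Pi')$ is largest only for $\Pi'=\Pi$. It follows that
\begin{equation}\label{eq:rigid}
\dim\fn'=R\ \text{ and }\ x(\fn')=x\quad\Longrightarrow\quad\fn'=\fn .
\end{equation}

1) The analytic subgroup of $K$ belonging to $\fk_2$ fixes $x$, so it normalizes $\fn$ by \eqref{eq:rigid}. Thus $\fk_2\subset\fq\cap\bar\fq=\fm$. Taking orthogonal complements in $\fk$ gives $\fv\subset\fk_1$.

2) Let $X_i$ be an orthonormal basis of $\fn$, and define $J$ on $\fp$ by
\[
JX=\sum_i\bigl(B(X,\bar X_i)X_i-B(X,X_i)\bar X_i\bigr).
\]
This is the projection onto $\fn$ minus the projection onto $\bar\fn$. Since $P$ is real and self-adjoint, alignment implies that $P$ commutes with all $K$-conjugates of $J$.

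Let $C_\alpha,C^\alpha$ be dual bases of $\fk$ for $B$. For $X,Y\in\fp$ the trace of $\ad X\ad Y$ on $\fk$ is $\frac12B(X,Y)$, so $\sum_\alpha\ad C_\alpha\ad C^\alpha=\frac12$ on $\fp$. By invariance of $B$ and the Jacobi identity,
\[
\sum_\alpha[C_\alpha,J[C^\alpha,X]]=\sum_i\bigl([[X,\bar X_i],X_i]-[[X,X_i],\bar X_i]\bigr)=[x,X].
\]
Therefore, on $\fp$,
\[
\sum_\alpha[\ad C_\alpha,[\ad C^\alpha,J]]=J-2\ad x .
\]
So $\ad x$ lies in the span of the $K$-conjugates of $J$. The same is then true of all of $\ad\fk_1$, and $P$ commutes with $\ad\fk_1$.

3) On $\fp$ we have $\sigma=2P-1$. So $H$ is aligned if and only if $\sigma(k\fn)=k\fn$ for all $k$. By \eqref{eq:rigid}, applied to $k\fq$, this is equivalent to $\sigma(kx)=kx$ for all $k$.

4) Let $\xi,\eta\in k\fn$. By \eqref{eq:kob}, $B(P\xi,\eta)=B(P\xi,P\eta)=0$. Since $\fm\cap\fp=0$, the space $k\fn$ is its own orthogonal in $\fp$. Hence $P\xi\in k\fn$.
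\end{proof}

Once a), b) and c) are shown to be equivalent, parts 3) and 4) give the two criteria stated in Theorem~\ref{thm:main}.

\section{Duality Theorem, proof of bijectivity}

\subsection{The vectors annihilated by $\fv$}
The first lemma does not use the normalization of $\fq$, and it applies to reductive groups as well.

\begin{lem}\label{lem:free}
Assume $[\fv,\fn]=0$. Then $\fn$ acts on $V^\fv$ by commuting operators, and the action map $S(\fn)\otimes W_0\to V^\fv$ is bijective. Moreover
\[
(V^{(n)})^\fv=\bigoplus_{j\le n}S^j(\fn)W_0,\qquad V^{(n)}=\cU_n(\fg)W .
\]
\end{lem}

\begin{proof}
The space $V^\fv$ is stable under $\fn$, and $[\fn,\fn]\subset\fv$ acts on it by zero. The orbit $\exp(\fv)\cdot o$ is dense in $\cY$, so a $\fv$-invariant section of a homogeneous bundle on $\cY$ is determined by its value at $o$. Hence $s_n$ embeds $(V^{(n)})^\fv/(V^{(n-1)})^\fv$ in $S^n(\fn)\otimes W_0$. By \eqref{eq:symbol}, the composite
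\[
S^n(\fn)\otimes W_0\longrightarrow(V^{(n)})^\fv\stackrel{s_n}{\longrightarrow}S^n(\fn)\otimes W_0
\]
is the identity. Induction on $n$ gives the assertions about $V^\fv$. The last equality follows, because a $K$-module is generated by its $\fv$-invariants.
\end{proof}

\subsection{The reduced case}
In this subsection we assume:
\begin{equation*}\tag{R}
\begin{gathered}
\text{$H$ is aligned, $\fk_1\subset\fl$, and}\\
\text{each of $\fp_H$ and $\fs$ generates $\fp$ as a $K$-module.}
\end{gathered}
\end{equation*}
The projection $P$ preserves $\fn$, $\bar\fn$ and $\fm\cap\fp$. We write $\fn=\fn_H\oplus\fn_s$, with $\fn_H=\fn\cap\fp_H$ and $\fn_s=\fn\cap\fs$.

\begin{lem}\label{lem:comm}
We have $[\fn_s,\fq\cap\fp_H]=0$ and $[\fv,\fn]=0$.
\end{lem}

\begin{proof}
The space $[\fp_H,\fs]$ is orthogonal to $\fl\supset\fk_1$, so it lies in $\fk_2$. Thus $[\fn_s,\fq\cap\fp_H]$ and $[\fn_H,\fq\cap\fs]$ lie in $\fv\cap\fk_2$, which is zero by Lemma~\ref{lem:aligned}. By \eqref{eq:v},
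\[
\fv=[\fn_H,\fq\cap\fp_H]+[\fn_s,\fq\cap\fs].
\]
The first summand commutes with $\fn_s$, by the Jacobi identity. It commutes with $\fk_2$, because it lies in $\fk_1$. So it commutes with $\cU(\fk_2)\fn_s$.

Now $\fs$ is $\fk_1$-stable and generates $\fp$, so $\cU(\fk_2)\fs=\fp$. We apply $\Pi$, which commutes with $\fk_2\subset\fm$ and maps $\fs$ onto $\fn_s$. This gives $\cU(\fk_2)\fn_s=\fn$. Hence the first summand commutes with $\fn$. The second is treated in the same way, with $\fp_H$ and $\fs$ interchanged.
\end{proof}

\begin{lem}\label{lem:N}
We have $V_n^\fv=S^n(\fn)W_0$ and $\cN_n^\fv=S^n(\fn_s)W_0$.
\end{lem}

\begin{proof}
We first find an element $d$ in the center of $\fm\cap\fk$, with $\bar d=-d$, that acts on $\fn$ as the identity. It suffices to work in one simple ideal of the real Lie algebra. On the $\fv$-invariants of an irreducible $K$-module, $a$ acts by a scalar, and $\fn\subset\fp^\fv$. If $\fp$ is irreducible, a multiple of $a$ will do. Otherwise $\fp=\fp^+\oplus\fp^-$, and $a$ acts on $\fn\cap\fp^\pm$ by positive scalars. Adding a central element of $\fk$ makes these scalars equal and keeps them positive, and we then rescale.

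The element $d$ acts on $V$ by a symmetric operator, and on $W_0$ by a scalar. So the spaces $S^n(\fn)W_0$ are mutually orthogonal. Lemma~\ref{lem:free} now gives the first equality.

By \eqref{eq:symbol}, $s_n(\cN_n)=s_n(\fs^nW)=S^n(\fn_s)\otimes W_0$. The space $\fp/(\bar\fq\cap\fp)$ is dual to $\bar\fn$, so $\bar\fv$ acts on it by zero. Hence $s_n$ vanishes on $\bar\fv V^{(n)}$. Since $\cN_n=\cN_n^\fv+\bar\fv\,\cN_n$, we get $s_n(\cN_n^\fv)=S^n(\fn_s)\otimes W_0$. On $V_n^\fv$ the map $s_n$ is inverse to the action map, and the second equality follows.
\end{proof}

Put $\fm'=\fm\cap\fh$, $\fu'=\fv+\fn_H$ and $\fq'=\fm'+\fu'$. Then $\fh=\bar\fu'+\fm'+\fu'$. Let $a'$ be the orthogonal projection of $a$ to $\fl$. For $X\in\fh$, the vector $[a',X]$ is the projection of $[a,X]$ to $\fh$. So $\ad a'$ vanishes on $\fm'$, and it preserves $\fu'$ and is positive definite there. Thus $\fq'$ is the $\theta$-stable parabolic subalgebra of $\fh$ defined by $a'$.

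\begin{prop}\label{prop:dec}
The module $V$ is an orthogonal direct sum of Zuckerman modules $A_{\fq'}(E')$ for $H$.
\end{prop}

\begin{proof}
The orbit $\cX'=H_\C\cdot o$ is the variety of conjugates of $\bar\fq'$. Since $\fk=\fl+\fk\cap\fm$, it contains $\cY=L\cdot o$. Let $N'$ be the normal bundle of $\cX'$ in $\cX$. Its fibre at $o$ is dual to $(\fh+\bar\fq)^\perp=\bar\fn_s$. By Lemma~\ref{lem:comm}, this fibre is the $\fm'$-module $\fn_s$, with $\bar\fu'$ acting by zero. Put
\[
E_j=E\otimes\det\fn_s\otimes S^j(\fn_s)\ \subset\ F\otimes\Lambda\fg\otimes S^j\fg .
\]
By the same lemma, this subspace is annihilated by $\fu'$ and by $\fm'\cap\fp$. So each irreducible $\fm'$-summand $E'$ of $E_j$ equals $(F')^{\fu'}$ for an irreducible finite dimensional $H_\C$-module $F'$. Hence $A_{\fq'}(E')$ is a Zuckerman module, and is irreducible.

Let $\cG_j\subset\cV$ be the subsheaf annihilated by the $(j+1)$-st power of the ideal of $\cX'$. It is $(\fh,L)$-stable, because $H_\C$ preserves $\cX'$. In coordinates adapted to $\cY\subset\cX'\subset\cX$, it consists of the sections of order at most $j$ in the variables normal to $\cX'$. Therefore $\cG_j/\cG_{j-1}$ is the sheaf of local cohomology along $\cY$, computed on $\cX'$, of $\cE|_{\cX'}\otimes\det N'\otimes S^jN'$. By \ref{sub:model} applied to $H$, we get an embedding
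\begin{equation}\label{eq:emb}
\Gamma(\cG_j)/\Gamma(\cG_{j-1})\hookrightarrow A_{\fq'}(E_j):=\bigoplus A_{\fq'}(E'),
\end{equation}
where the sum runs over a decomposition of $E_j$ into irreducibles. The submodules $\Gamma(\cG_j)\supset V^{(j)}$ exhaust $V$ and have finite length. Since $V$ is unitarizable, the filtration splits orthogonally.
\end{proof}

\begin{prop}\label{prop:bij}
The space $\cL$ is the sum of the spaces $\cL_n=\cL\cap V_n$, and $Q:\cL_n\to\cN_n$ is bijective for every $n$.
\end{prop}

\begin{proof}
Let $V'$ be a factor, with lowest $L$-type $Z$. Since $[\fv,\fn_H]=0$, Lemma~\ref{lem:free} applies to $V'$ and gives
\begin{equation}\label{eq:factor}
(V')^\fv=S(\fn_H)Z^\fv=Z^\fv\oplus\fn_H(V')^\fv .
\end{equation}
The element $a'$ acts on $Z^\fv$ by a scalar, and with strictly larger eigenvalues on the second summand. So the two summands are orthogonal. Summing over the factors, we find that $\cL^\fv$ is the orthogonal complement of $\fn_HV^\fv$ in $V^\fv$. In particular $\cL^\fv$ is graded, and hence so is $\cL$.

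On the other hand, $S^n(\fn)=S^n(\fn_s)\oplus\fn_HS^{n-1}(\fn)$. By Lemmas~\ref{lem:free} and~\ref{lem:N}, we therefore have two decompositions
\[
V_n^\fv=\cL_n^\fv\oplus\fn_HV_{n-1}^\fv=\cN_n^\fv\oplus\fn_HV_{n-1}^\fv ,
\]
of which the first is orthogonal. So $\cL_n^\fv$ and $\cN_n^\fv$ have the same dimension, and no nonzero vector of $\cN_n^\fv$ is orthogonal to $\cL_n^\fv$. This says that $Q:\cL_n^\fv\to\cN_n^\fv$ is bijective. The kernel and cokernel of $Q:\cL_n\to\cN_n$ are then finite dimensional $L$-modules without $\fv$-invariants, so they vanish.
\end{proof}

In particular, under (R), the multiplicity of the factor with lowest $L$-type $Z$ is
\begin{equation}\label{eq:mult}
\dim\Hom_{\fm\cap\fl}\bigl(Z^\fv,\,S(\fn_s)\otimes W_0\bigr).
\end{equation}

\begin{rmk}
Under (R), singular parameters may be allowed. Let $E$ be any irreducible algebraic module for the Levi subgroup, annihilated by $\fm\cap\fp$. Assume that $V=\Gamma(\cX,\cV)$ is unitarizable and that its bottom layer $V^{(0)}$ is nonzero. Use bottom layers in place of lowest types, for $G$ and for $H$. The image of $S^j(\fn_s)W_0$ under \eqref{eq:emb} lies in the bottom layer of $A_{\fq'}(E_j)$, and its symbols fill the fibre at $o$. So \eqref{eq:emb} is onto, by Lemma~\ref{lem:free}. Each $A_{\fq'}(E')$ is then unitarizable and generated by an $L$-type of multiplicity one, hence irreducible. Proposition~\ref{prop:bij} follows as before.
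\end{rmk}

\subsection{The general case}\label{sub:general}
We now assume only a), and prove b), i), ii) and iii).

Put $\tilde\fh=\fp_H+N_\fk(\fp_H)$. Each of $\fh$ and $\tilde\fh$ is the direct sum of the ideal $\fp_H+[\fp_H,\fp_H]$ and an ideal contained in $\fk$. An irreducible module for either algebra is the outer tensor product of an irreducible module for the common ideal and a finite dimensional module for the compact one. So discrete decomposability, the space $\cL$, and the space $\cN$ are the same for $\fh$ and $\tilde\fh$. Moreover, Zuckerman modules for $\tilde\fh$ restrict to sums of Zuckerman modules for $\fh$. To prove b) and i) we may thus assume $\fh=\tilde\fh$. Then $\fk_1\subset\fl$, by Lemma~\ref{lem:aligned}.

Let $\fg^1$ be the sum of the noncompact simple ideals of the real Lie algebra that are contained in $\fh$. Let $\fg^2$ be the sum of the simple ideals whose intersection with $\fp$ lies in $\fs$, and let $\fg^3$ be the sum of the others. Then
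\[
\fh=\fg^1\oplus(\fk\cap\fg^2)\oplus(\fh\cap\fg^3).
\]
A $K$-submodule of $\fp$ stable under conjugation is the intersection of $\fp$ with an ideal. Hence $(\fg^3,\fh\cap\fg^3)$ satisfies (R). After passing to a finite cover of $G$, we have $V=V^1\boxtimes V^2\boxtimes V^3$, and the grading of $V$ is the tensor product grading. With the evident notation,
\[
\cL=W^1\otimes V^2\otimes\cL^3,\qquad \cN=W^1\otimes V^2\otimes\cN^3 .
\]
So b) and i) follow from Propositions~\ref{prop:dec} and~\ref{prop:bij}.

We return to the original $H$. By \eqref{eq:W0}, Zuckerman modules attached to the same space $\fn\cap\fp_H$ are determined by their lowest $L$-types. Hence $T\mapsto T|_Z$ identifies $\Hom_H(V',V)$ with $\Hom_L(Z,\cL)$. Composing with $Q$ gives ii).

Suppose that $(G,H)$ is symmetric. Then $H_0$ is aligned too. Statements b) and i) for $H_0$, in degree zero, show that $W$ consists of lowest $L$-type vectors for $H_0$. This gives the decomposition of $\cU(\fh_0)W$ in iii). It remains to compare $\cU(\fh_0)W=\sum_n\fs^nW$ with $\cN$. This space factors in the same way as $\cN$ does, so we may assume (R). Then \eqref{eq:factor}, for the group with Lie algebra $\fs+N_\fk(\fs)$, gives
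\[
(\cU(\fh_0)W)^\fv=S(\fn_s)W_0=\cN^\fv .
\]
Both spaces are generated under $\fk_1$ by their $\fv$-invariants, so they are equal.

\section{Duality Theorem, proof of the converse}

We have $W+\fs W=\cN_0+\cN_1$. If b) holds, any $v\in\cN$ equals $Qv'$ for some $v'\in\cL$, and then $(v,v')=\|v\|^2$. So b) implies c). It remains to prove that c) implies a). Throughout this section, $V$ is discretely decomposable.

\subsection{The algebra $\cU(\fh)^L$ preserves $W$}

\begin{lem}\label{lem:pbw}
Let $k\in K$ and $\fc=k\bar\fq\cap\fp_H$. Then
\[
\cU(\fh)^L\subset\cU(\fl)+\fc\,\cU(\fh).
\]
\end{lem}

\begin{proof}
The orthogonal of $\fc$ in $\fp_H$ is $\fc^\perp=P(k\bar\fn)$. By \eqref{eq:kob} it consists of nilpotent elements. So it is isotropic, that is, $\fc^\perp\subset\fc$. Since $[\fc,\fc]\subset k\bar\fq\cap\fl$ normalizes $\fc$, the space $\fq''=N_\fl(\fc)+\fc$ is a $\theta$-stable subalgebra. Its orthogonal in $\fh$ is
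\[
\fu''=[\fc^\perp,\fc]+\fc^\perp\ \subset\ [\fc,\fc]+\fc\ \subset\ \fq''.
\]
Thus $\fu''$ is an isotropic ideal of $\fq''$, and it is solvable by Cartan's criterion. The bracket of a Lie algebra with a solvable ideal acts nilpotently in every finite dimensional representation. So $\fu''$ is spanned by nilpotent elements, and by Lie's theorem it consists of nilpotent elements. Hence $\fu''$ lies in the nilradical of a Borel subalgebra of $\fh$. Taking orthogonals, we see that $\fq''$ contains this Borel subalgebra.

So $\fq''=\fm''+\fu''$ is a $\theta$-stable parabolic subalgebra, and it is defined by an element of $\fl$. Every element of $\cU(\fh)^L$ commutes with that element. By the Poincar\'e--Birkhoff--Witt theorem it therefore lies in $\cU(\fm'')+\fu''\cU(\fh)$. Finally,
\[
\fu''\subset\fc\,\cU(\fh),\qquad \cU(\fm'')\subset\cU(\fl)+(\fm''\cap\fp)\,\cU(\fh),\qquad \fm''\cap\fp\subset\fc .\qedhere
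\]
\end{proof}

\begin{prop}\label{prop:W}
We have $\cU(\fh)^LW\subset W$. The length of the $(\fh,L)$-module $\cU(\fh)W$ is at most the length of the $L$-module $W$.
\end{prop}

\begin{proof}
Let $u\in\cU(\fh)^L$, acting on $\cE$ as a differential operator. Its transpose acts on $\cE^\vee=\cE^*\otimes\Omega_\cX^{\mathrm{top}}$ as the element $\check u\in\cU(\fh)^L$, the image of $u$ under the antipode.

Let $f$ be a local section of $\cE^\vee$ that vanishes on $\cY$, and consider a point $k\cdot o$ of $\cY$. Its stabilizer is $k\bar\fq$. The space $k\bar\fq\cap\fp$ acts by zero on the fibre of $\cE$. It also acts by zero on the fibre of $\Omega_\cX^{\mathrm{top}}$, since an operator that interchanges the eigenspaces of $\theta$ has trace zero. So every section in $\fc\,\cU(\fh)f$ vanishes at $k\cdot o$. So does every section in $\cU(\fl)f$, because $\fl$ is tangent to $\cY$. By Lemma~\ref{lem:pbw}, $\check uf$ vanishes on $\cY$.

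In the coordinates of \ref{sub:model}, this means $\check u=A+\sum_it_iA_i$, where the $A_i$ are differential operators and $A$ is a differential operator in $y$ alone. Transposing, $u={}^tA+\sum_i{}^tA_i\,t_i$. Since $t_i\delta(t)=0$, the operator $u$ preserves $\cV^{(0)}$. Hence it preserves $W$.

The algebra $\cU(\fh)^L$ is closed under adjoints. So $W$ is a direct sum of minimal nonzero subspaces $W_i$ stable under $L$ and $\cU(\fh)^L$. Each $W_i$ is $L$-isotypic, and it is the whole isotypic component of its type in $\cU(\fh)W_i$ \cite[3.5]{Wa}. In a decomposition of $\cU(\fh)W_i$ into irreducibles, minimality forces $W_i$ into one summand. So $\cU(\fh)W_i$ is irreducible, and the bound on the length follows.
\end{proof}

\subsection{Proof that c) implies a)}
Let $\cL'$ be the span of the spaces $T(Z_{V'})$ in c), and put $M=\cU(\fh)W$. The $L$-length of $\cL'\cap M$ equals the $(\fh,L)$-length of $M$. By Proposition~\ref{prop:W}, it is at most the $L$-length of $W$.

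The orthogonal projection of $V$ onto $M$ is an $(\fh,L)$-map, so it carries $\cL'$ into $\cL'\cap M$. Thus a vector of $M$ that is orthogonal to $\cL'\cap M$ is orthogonal to $\cL'$. By c), the $L$-module $(W+\fs W)\cap M$ projects injectively to $\cL'\cap M$. As it contains $W$, comparison of lengths shows that it equals $W$. In particular,
\[
(W+\fs W)\cap(W+\fp_HW)=W .
\]
Consequently the kernel of the action map $\fp\otimes W\to V/W$ is stable under $P\otimes1$.

By \eqref{eq:symbol} and the sentence after it, this kernel is the orthogonal complement of the $K$-span $\mathcal T$ of $\fn\otimes W_0$. Since $P\otimes1$ is self-adjoint, it preserves $\mathcal T$.

Realize $W$ in $F\otimes\Lambda^R\fp$ by \eqref{eq:W0}. Exterior multiplication
\[
\fp\otimes F\otimes\Lambda^R\fp\longrightarrow F\otimes\Lambda^{R+1}\fp
\]
is a $K$-map that vanishes on $\fn\otimes W_0$, so it vanishes on $\mathcal T$. Let $\omega$ span $\Lambda^R\fn$, and let $0\ne e\in E$. For $k\in K$ and $\xi\in k\fn$ we have $\xi\otimes ke\otimes k\omega\in\mathcal T$, hence $P\xi\otimes ke\otimes k\omega\in\mathcal T$. Therefore $P\xi\wedge k\omega=0$, that is, $P\xi\in k\fn$. This proves a), and completes the proof of Theorem~\ref{thm:main}.\qed

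\section{Examples}

\subsection{A pair that is not symmetric}
Let $G=SO_e(4,3)$ and $H=G_{2(2)}$. The group $L$ is locally $SU(2)\times SU(2)$, where the first factor belongs to a long root and is normal in $K$. As $L$-modules,
\[
\fp_H=\C^2\boxtimes S^3\C^2,\qquad \fs=\C^2\boxtimes\C^2 .
\]
Take $\fn=e\otimes(S^3\C^2\oplus\C^2)$, where $e$ is a nonzero vector in the first factor. Its $K$-conjugates have the same form, so $H$ is aligned. Let $V$ be any Discrete Series attached to $\fn$, with $W|_L=S^r\C^2\boxtimes W_2$. By Lemma~\ref{lem:N},
\[
\cN_j\cong S^{r+j}\C^2\boxtimes(S^j\C^2\otimes W_2).
\]
The $H$-factors of $V$ are the Discrete Series with these lowest $L$-types. Branching laws of this kind go back to Loke \cite{Lo}. Theorem~\ref{thm:main} adds the canonical parametrization of the intertwining operators.

\subsection{Zuckerman modules outside the Discrete Series}
Let $G=SO_e(p,q)$ with $p\ge3$, so that $\fp=\C^p\otimes\C^q$. Take $\fn=I\otimes\C^q$ for an isotropic subspace $I\subset\C^p$. Every subgroup $H=SO_e(p,q')\times SO(q-q')$ is aligned, since $P$ acts only on the factor $\C^q$. So $(\ddag)$ holds for all Zuckerman modules attached to $\fn$. This includes the case of odd $p$ and $q$, where $G$ has no Discrete Series.

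\subsection{A counterexample to $(\ddag)$}\label{sub:counter}
Let $G=SU(1,3)$. We write weights as $(\mu_1,\mu_2,\mu_3;\mu_0)$, so that $\fp^+$ has roots $\epsilon_i-\epsilon_0$ for $1\le i\le3$. Let $\fn$ have roots $\epsilon_1-\epsilon_0$ and $\epsilon_2-\epsilon_0$, and let $F$ have highest weight $2\epsilon_1+\epsilon_2$. Here $[\fv,\fn]=0$. By \eqref{eq:W0} and Lemma~\ref{lem:free},
\[
W=(3,2,0;-2),\qquad V_1=(4,2,0;-3)\oplus(3,3,0;-3).
\]
On $V_n$ we have $\mu_0=-2-n$, and all weights of $V$ have $\mu_3\ge0$. In particular $\fp^-W=0$.

Let $H=S(U(1,1)\times U(2))$ have noncompact roots $\pm(\epsilon_3-\epsilon_0)$, so that $H_0\cong S(U(1,2)\times U(1))$. The center of $K$ lies in $L$, hence $V$ is $H$-admissible. Since $\mu_3-\mu_0\ge2$ on $V$, every factor is a holomorphic Discrete Series. So a root vector $X$ for $\epsilon_3-\epsilon_0$ acts injectively, and $\cL$ is the orthogonal complement of $XV$.

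We write $L$-types as $(\mu_1,\mu_2\,|\,\mu_3;\mu_0)$ and consider $Z=(3,2\,|\,1;-3)$. It can occur only in $V_1$. By the interlacing rule it occurs once in each of the two $K$-types of $V_1$. It occurs once in $XW$, coming from $(3,2\,|\,0;-2)\subset W$. Hence the factor $V'$ with lowest $L$-type $Z$ has multiplicity one in $V$.

On the other hand, $W$ contains the $L$-types $(2,2\,|\,1;-2)$ and $(3,1\,|\,1;-2)$. They are annihilated by $\fp^-$ and satisfy $\mu_2-\mu_0>2$, so they generate two inequivalent holomorphic Discrete Series of $H_0$. Each of these contains $Z$ in degree one, obtained by adding $\epsilon_1-\epsilon_0$ and $\epsilon_2-\epsilon_0$ respectively. Therefore
\[
\dim\Hom_H(V',V)=1,\qquad \dim\Hom_L(Z,\cU(\fh_0)W)=2 .
\]
A Discrete Series is determined by its lowest $L$-type. So the formula also fails if $\cU(\fh_0)W$ is replaced by any sum of irreducible $H_0$-modules whose lowest $L$-types are the summands of $W|_L$.

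\section{Symmetry breaking operators and their normal part}

Let $(G,H)$ be symmetric, and let $V$ be an $H$-admissible Discrete Series with lowest $K$-type $(\tau,W)$. As in \cite{OV1}, we realize its completion as a reproducing kernel space $H^2(G,\tau)$ of $W$-valued functions on $G$. In the same way we realize a factor with lowest $L$-type $(\eta,Z)$ as $H^2(H,\eta)$. For $z\in Z$, let $k_z\in H^2(H,\eta)$ be the vector with $(g,k_z)=(g(e),z)$ for all $g$. The vectors $k_z$ form the lowest $L$-type. An intertwining operator $T:H^2(H,\eta)\to H^2(G,\tau)$ has a kernel $K_T$, and $K_T(e,\cdot)z=Tk_z$.

Let $r_0$ denote restriction of functions to $H_0$. By \cite[Theorem 3.1 i) and \S3.2]{OV1}, the kernel of $r_0$ is the orthogonal complement of $\cU(\fh_0)W$. Moreover, $r_0$ maps the closure of $\cU(\fh_0)W$ isomorphically onto $\mathbf H^2(H_0,\tau)$, the sum of the Discrete Series of $H_0$ whose lowest $L$-types are the summands of $W|_L$.

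\begin{cor}\label{cor:sbo}
The following two maps are isomorphisms:
\begin{align*}
\Hom_H(H^2(H,\eta),H^2(G,\tau))&\longrightarrow\Hom_L(Z,\mathbf H^2(H_0,\tau)),\\
T&\longmapsto\bigl(z\mapsto r_0(K_T(e,\cdot)z)\bigr);\\[4pt]
\Hom_H(H^2(G,\tau),H^2(H,\eta))&\longrightarrow\Hom_L(\cU(\fh_0)W,Z),\\
S&\longmapsto\bigl(f\mapsto(Sf)(e)\bigr).
\end{align*}
\end{cor}

\begin{proof}
By Theorem~\ref{thm:main}, $H$ is aligned and $\cN=\cU(\fh_0)W$. Thus $r_0=r_0Q$ on $V$, and the first map is the isomorphism of Theorem~\ref{thm:main} ii) followed by $r_0$. For $f\in\cN$ we have $((Sf)(e),z)=(f,QS^*k_z)$. Since $\cN$ has finite $L$-multiplicities, the second map is obtained from that same isomorphism by taking adjoints.
\end{proof}

The first map is the map $r_0^D$ of \cite{OV1} with $D$ omitted. To interpret the second, note that $f\mapsto(f,QS^*k_z)$ is a combination of derivatives of $f$ at $e$ along $\cU(\fh_0)$, that is, of normal derivatives. We call it the \emph{normal part} of $S$. In general $S$ is not itself a normal derivative operator \cite{KP}, \cite{OV3}. The corollary says that its normal part nevertheless determines it, and that every $L$-equivariant normal part occurs.

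\section{List of symbols}

\noindent
- $\fp_H$, $\fs$, $P$: tangent space to $H/L$, normal space, and projection onto $\fp_H$ (Section~\ref{sec:prelim}).\\
- $\fn=\fu\cap\fp$, $\fv=\fu\cap\fk$, $W_0=W^\fv$ (Section~\ref{sec:prelim}).\\
- $\cX$, $\cY$, $\cV$, $V^{(n)}$, $s_n$: the geometric model and the symbol (\ref{sub:model}).\\
- $V_n$, $\cN$, $Q$, $\cL$, $\fk_1$, $\fk_2$ (Section 3).\\
- $\fn_H$, $\fn_s$, $\fq'$, condition (R) (Section 4).

\end{document}
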